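\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\sD}{\mathsf D}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cech}{\check C}
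\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\begin{document}

\title[Local cohomology of complete intersections]{Local cohomology of complete intersections has closed support in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao and Quy proved that over a Noetherian ring of prime characteristic with finite singular locus or finite $F$-representation type, every module $H^t_I(R)$ has finitely many associated primes, and hence closed support. We prove that the support is closed as soon as the non-complete-intersection locus is finite, and also for all quotients of their rings by regular sequences. This settles the closed support problem for complete intersections of prime characteristic, which was known in codimension at most two. For the same rings, all but finitely many associated primes of $H^t_I(R)$ lie in $\Sing R\cap\Supp H^{t-1}_I(R)$. We also show that the top nonvanishing local cohomology module has closed support over every Noetherian ring of prime characteristic. A normal Gorenstein domain with one-dimensional singular locus and a local cohomology module with nonclosed support shows the limits of these results.
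\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring of prime characteristic $p$, and let $I$ be an ideal. Huneke asked whether $\Ass H^t_I(R)$ is finite. A weaker question is whether $H^t_I(R)$ has finitely many minimal primes, that is, whether its support is closed.

\subsection*{Previous results}
Huneke and Sharp \cite{HS} proved that $\Ass H^t_I(R)$ is finite for regular $R$; see also \cite{Ly}. Takagi and Takahashi \cite{TT} proved this for Gorenstein rings of finite $F$-representation type (FFRT). Dao and Quy \cite{DQ}, and independently Hochster and N\'u\~nez-Betancourt \cite{HNB}, proved it whenever $R$ has FFRT or finite singular locus. The property passes to pure subrings \cite{NB,HNB}, but it fails for hypersurfaces \cite{K02}.

Bhatt and Ma \cite{BM} recently showed that even the support need not be closed, for normal domains over any field. For complete intersections the support question has remained open; see \cite[Question 1a]{Le}. For $R=S/(f_1,\dots,f_c)$, with $S$ regular of characteristic $p$ and $f_1,\dots,f_c$ a regular sequence, the best results known to us are the following.
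\begin{itemize}
\item The support is closed if $c=1$, by Hochster--N\'u\~nez-Betancourt \cite{HNB} and Katzman--Zhang \cite{KZ}. Here $S$ may have finitely many isolated singular points.
\item The support is closed if $c=2$, by Gintz--Zhang \cite{GZ}.
\item For larger $c$, Canton and Lewis \cite{CL} treat one cohomological degree, under a vanishing hypothesis on the local cohomology of $S$.
\end{itemize}

\subsection*{New results}
A local ring is a \emph{complete intersection} if its completion is a quotient of a regular local ring by a regular sequence.

\begin{theorem}\label{thm:headline}
Let $R$ be a Noetherian ring of characteristic $p$. Assume one of the following.
\begin{enumerate}[\rm(a)]
\item $R_\fp$ is a complete intersection for all but finitely many primes $\fp$.
\item $R=S/(f_1,\dots,f_c)$, where $S$ has FFRT or finite singular locus, and $f_1,\dots,f_c$ is a regular sequence of any length $c\ge0$.
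\end{enumerate}
Then $\Supp H^t_I(R)$ is closed for every ideal $I$ and every $t$. Moreover, all but finitely many associated primes of $H^t_I(R)$ lie in $\Sing R\cap\Supp H^{t-1}_I(R)$.
\end{theorem}

In (a) we do not assume that $R$ is excellent, $F$-finite, or a quotient of a regular ring. By the last assertion, $\Ass H^t_I(R)$ is finite whenever $\Sing R\cap\Supp H^{t-1}_I(R)$ is finite, for example whenever the single module $H^{t-1}_I(R)$ vanishes. Katzman's hypersurface \cite{K02} shows that some such condition is needed.

Theorem \ref{thm:headline} follows from a statement about arbitrary $R$. Write $F^e_*$ for restriction of scalars along the $e$th iterate of Frobenius.

\begin{definition}
For a module $G$ over a ring $S$, let $\langle G\rangle$ be the smallest class of $S$-modules that contains $G$ and is closed under isomorphisms, finite direct sums, filtered colimits and pure submodules. A Noetherian ring $S$ of characteristic $p$ is \emph{$F$-dominated} if there are a Noetherian commutative $S$-algebra $T$ and a finitely generated $T$-module $G$ such that $F^e_*S\in\langle G\rangle$ for all $e\geq 0$.
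\end{definition}

Regular rings, rings with FFRT, and their pure subrings are $F$-dominated (Example \ref{ex:dom}). Define subsets $\cA(R)\subseteq\cC(R)$ of $\Spec R$ as follows.
\begin{itemize}
\item $\fp\in\cA(R)$ if $R_\fp$ is regular, or if $R_g$ is $F$-dominated for some $g\notin\fp$.
\item $\fp\in\cC(R)$ if $R_\fp$ is a complete intersection, or if for some $g\notin\fp$ the ring $R_g$ is a quotient of an $F$-dominated ring by a regular sequence.
\end{itemize}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $R$ be any Noetherian ring of characteristic $p$, let $I$ be an ideal, and let $t$ be an integer.
\begin{enumerate}[\rm(1)]
\item Only finitely many minimal primes of $H^t_I(R)$ lie in $\cC(R)$.
\item Only finitely many associated primes of $H^t_I(R)$ lie in
\[
\cA(R)\cup\bigl(\cC(R)\setminus\Supp H^{t-1}_I(R)\bigr).
\]
\end{enumerate}
\end{theorem}

Part (2) contains the main theorem of \cite{DQ}, since under its hypotheses $\cA(R)$ has finite complement. The method gives two further results.

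\begin{theorem}\label{thm:cd}
Let $R$ be any Noetherian ring of characteristic $p$, $I$ an ideal, and $M$ a finitely generated module. Then $\bigcup_{j\ge t}\Supp H^j_I(M)$ is closed for every $t$. In particular, the top nonvanishing module $H^j_I(M)$ has closed support.
\end{theorem}

The last assertion was known when $M=R$ and $I$ is generated by $j$ elements (Lyubeznik; see \cite{K06}), for graded modules and the irrelevant ideal of a standard graded ring \cite{RS}, and for ideals of cohomological dimension at most two \cite{HKM}.

\begin{theorem}\label{thm:koszul}
Let $S$ be a regular ring of characteristic $p$, $f=f_1,\dots,f_c$ a regular sequence, and $\mathcal M$ an $F$-finite $F$-module. Then the Koszul cohomology $H^i(f;\mathcal M)$ has closed support for all $i$.
\end{theorem}

This answers a question of Gintz and Zhang \cite[\S4]{GZ}, who proved the cases $c\le2$ and $i\in\{0,c\}$.

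Finally, in Theorem \ref{thm:headline}(a) one cannot replace ``complete intersection'' by ``Gorenstein'', and one cannot replace the finite exceptional set by a curve.

\begin{theorem}\label{thm:example}
Let $k$ be an algebraically closed field of characteristic $p$. There are a six-dimensional normal Gorenstein domain $R$ of finite type over $k$, with one-dimensional singular locus, and an ideal $I$ such that $\Supp H^2_I(R)$ is not closed.
\end{theorem}

This example adapts the idea of \cite{BM}: a line bundle of degree zero can have infinite order generically and finite order on infinitely many fibres of a family.

\subsection*{Method}
Over a local complete intersection, the vanishing of one cohomology module of the \v Cech complex forces two of its cokernels to have finite flat dimension (\S\ref{sec:rigid}). This holds in any characteristic. In characteristic $p$ it allows us to run the argument of Huneke and Sharp near the given point, with the Peskine--Szpiro theorem in place of the flatness of Frobenius (\S\ref{sec:frob}). Singular ambient rings need a second argument (\S\ref{sec:dom}). We do not settle the support problem for complete intersections of characteristic zero.

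\subsection*{Notation}
Complexes are indexed cohomologically, and $\tau$ denotes canonical truncation. We write $C\in\sD^{<i}$ if $H^j(C)=0$ for $j\ge i$, and use $\sD^{\le i}$ and $\sD^{>i}$ similarly. For a complex $X$ put
\[
Q^t(X)=\coker(X^{t-1}\to X^t).
\]
There is an exact sequence
\begin{equation}\label{eq:Q}
0\to H^t(X)\to Q^t(X)\to X^{t+1}\to Q^{t+1}(X)\to0 .
\end{equation}
For $x=x_1,\dots,x_n$ we write $x^a=x_1^a,\dots,x_n^a$. The Koszul complex $K(x)$ is placed in degrees $0,\dots,n$. The \v Cech complex $\Cech(x)=\varinjlim_aK(x^a)$ computes local cohomology with support in $(x)$. A statement holds \emph{near} $\fp$ if it holds after inverting some $g\notin\fp$.

\section{Consequences of one vanishing}\label{sec:rigid}

In this section the characteristic is arbitrary. Let $f=f_1,\dots,f_c$ be elements of a ring $S$, and let $C$ be a complex of $S$-modules. Since $K(f)$ consists of free modules in degrees $0,\dots,c$, we have
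\begin{equation}\label{eq:upper}
K(f)\otimes\tau^{>i}C\in\sD^{>i},\qquad
H^{i+1}(K(f)\otimes\tau^{>i}C)=(0:_{H^{i+1}(C)}(f)).
\end{equation}
The triangle $\tau^{\le i}C\to C\to\tau^{>i}C$ therefore gives
\begin{equation}\label{eq:lower}
H^i(K(f)\otimes\tau^{\le i}C)\cong H^i(K(f)\otimes C).
\end{equation}
The next lemma is a version, for torsion complexes, of the classical rigidity of Koszul homology.

\begin{lemma}\label{lem:rigid}
Suppose that each element of each $H^j(C)$ is killed by a power of $(f)$, and that $H^i(K(f)\otimes C)=0$. Then
\begin{enumerate}[\rm(1)]
\item $K(f)\otimes\tau^{\le i}C\in\sD^{<i}$;
\item $H^{i+1}(K(f)\otimes C)$ embeds in $H^{i+1}(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C_k=K(f_1,\dots,f_k)\otimes\tau^{\le i}C$ for $0\le k\le c$. For $k\geq1$ there are exact sequences
\[
H^{j-1}(C_{k-1})\to H^j(C_k)\to H^j(C_{k-1})\xrightarrow{\pm f_k}H^j(C_{k-1}).
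\]
By induction on $k$, every $H^j(C_k)$ is $(f)$-power torsion. If $H^i(C_k)=0$, then $f_k$ is injective on the $f_k$-power torsion module $H^i(C_{k-1})$, so $H^i(C_{k-1})=0$. We have $H^i(C_c)=0$ by \eqref{eq:lower}. Hence $H^i(C_k)=0$ for all $k$.

In particular $C_0\in\sD^{<i}$. If $C_{k-1}\in\sD^{<i}$, the exact sequences give $C_k\in\sD^{\le i}$, and so $C_k\in\sD^{<i}$. This proves (1). By (1), the map $H^{i+1}(K(f)\otimes C)\to H^{i+1}(K(f)\otimes\tau^{>i}C)$ is an isomorphism. Now (2) follows from \eqref{eq:upper}.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $S$ be a regular local ring, $f=f_1,\dots,f_c$ a regular sequence, and $R=S/(f)$. Let $L$ be a bounded above complex of flat $S$-modules, and put $X=R\otimes_SL$. If $H^t(X)=0$, then $Q^t(X)$ and $Q^{t+1}(X)$ have finite flat dimension over $R$.
\end{proposition}

\begin{proof}
Put $C=\Cech(f)\otimes_SL$ and $i=t+c$. Then $C$ is a bounded above complex of flat modules with $(f)$-power torsion cohomology. Since $R\otimes_S\Cech(f)=R$, we have $R\otimes_SC=X$. Also $K(f)\simeq R[-c]$, so $H^i(K(f)\otimes C)\cong H^t(X)=0$.

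Consider the following triangle in the derived category of $R$:
\[
R\Lotimes_S\tau^{\le i}C\longrightarrow X\longrightarrow R\Lotimes_S\tau^{>i}C .
\]
The first term lies in $\sD^{<t}$ by Lemma \ref{lem:rigid}, and the third lies in $\sD^{>t}$ by \eqref{eq:upper}. Therefore
\[
\tau^{\ge t}X\simeq R\Lotimes_S\tau^{>i}C .
\]
The complex $\tau^{>i}C$ is bounded and $S$ has finite global dimension. So $\tau^{>i}C$ is quasi-isomorphic to a bounded complex of projective $S$-modules. Consequently
\[
\tau^{\ge t}X=(0\to Q^t(X)\to X^{t+1}\to X^{t+2}\to\cdots)
\]
has finite flat dimension over $R$. Its terms of degree greater than $t$ form a bounded subcomplex of flat modules, with quotient $Q^t(X)[-t]$. Thus $Q^t(X)$ has finite flat dimension. So does $Q^{t+1}(X)$, by \eqref{eq:Q}.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $R$ be a local complete intersection and $I=(x_1,\dots,x_n)$. If $H^t_I(R)=0$, then $Q^t(\Cech(x))$ and $Q^{t+1}(\Cech(x))$ have finite flat dimension.
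\end{corollary}

\begin{proof}
Flat dimension can be computed after the faithfully flat base change $R\to\widehat R$. So we may assume that $R=S/(f)$ as in Proposition \ref{prop:gap}. Take for $L$ the \v Cech complex on lifts of $x_1,\dots,x_n$ to $S$.
\end{proof}

\section{From a point to a neighbourhood}\label{sec:frob}

Let $R$ be a Noetherian ring of characteristic $p$. Let $F^e$ denote base change along the $e$th iterate of Frobenius. This functor is right exact and commutes with localization.

Peskine and Szpiro \cite[I, Th\'eor\`eme 1.7]{PS} proved that $F^e$ preserves the exactness of a finite resolution by finitely generated free modules. Over a local ring it also preserves minimality. Suppose that $Y$ is finitely generated of finite projective dimension. Then $Y_\fq$ and $F^e(Y)_\fq$ have the same projective dimension for every prime $\fq$, and hence the same depth, by the Auslander--Buchsbaum formula. Thus
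\begin{equation}\label{eq:PS}
\Ass F^e(Y)=\Ass Y .
\end{equation}

\begin{lemma}\label{lem:factor}
Let $N$ be a module over a Noetherian local ring $A$. Assume that $N$ is flat, or that $A$ is Gorenstein and $N$ has finite flat dimension. Then every map from a finitely generated module $M$ to $N$ factors through a finitely generated module of finite projective dimension.
\end{lemma}

\begin{proof}
A flat module is a filtered colimit of finitely generated free modules, by Lazard's theorem. This settles the first case.

In the second case, Auslander and Buchweitz \cite{AB} provide an exact sequence
\[
0\to M\to Y\to Z\to0
\]
of finitely generated modules, with $Y$ of finite projective dimension and $Z$ maximal Cohen--Macaulay or zero. It suffices to show that $\Ext^1_A(Z,N)=0$. As $A$ is Gorenstein, a free resolution of $Z$ extends to a doubly infinite exact complex $P$ of finitely generated free modules whose dual $P^*$ is exact. The complex $\Hom(P,N)=P^*\otimes N$ is exact if $N$ is flat. By induction on the flat dimension, it is exact whenever $N$ has finite flat dimension. Hence $\Ext^1_A(Z,N)=0$.
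\end{proof}

We now use Lyubeznik's generating morphisms \cite{Ly}, over a ring that need not be regular.

\begin{proposition}\label{prop:spread}
Let $M_0$ be a finitely generated $R$-module, let $\theta\colon M_0\to F(M_0)$ be linear, and put
\[
M=\varinjlim\bigl(M_0\xrightarrow{\theta}F(M_0)\xrightarrow{F(\theta)}F^2(M_0)\to\cdots\bigr).
\]
Assume that $M_\fp$ is flat, or that $R_\fp$ is Gorenstein and $M_\fp$ has finite flat dimension. Then $\Ass M$ is finite near $\fp$.
\end{proposition}

\begin{proof}
Let $\theta_e\colon M_0\to F^e(M_0)$ be the transition map. By Lemma \ref{lem:factor}, the map $(M_0)_\fp\to M_\fp$ factors through a finitely generated $R_\fp$-module $Y$ of finite projective dimension. Both $Y$ and $(M_0)_\fp$ are finitely presented, so $(\theta_e)_\fp$ factors through $Y$ for some $e\ge1$.

The module $Y$, a finite free resolution of it, and this factorization all extend to $R_g$ for some $g\notin\fp$. Replace $R$ by $R_g$. For every $n\geq0$, the transition map $F^{ne}(M_0)\to F^{(n+1)e}(M_0)$ is $F^{ne}(\theta_e)$, and so it factors through $F^{ne}(Y)$. Hence $M$ is a direct limit of the modules $F^{ne}(Y)$. By \eqref{eq:PS},
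\[
\Ass M\subseteq\bigcup_n\Ass F^{ne}(Y)=\Ass Y. \qedhere
\]
\end{proof}

Call $X$ a \emph{Frobenius complex} if $X=\varinjlim(P\xrightarrow{\theta}F(P)\xrightarrow{F(\theta)}\cdots)$, where $P$ is a bounded above complex of finitely generated free modules and $\theta$ is a chain map. Such an $X$ is a bounded above complex of flat modules. The basic example is $\Cech(x)=\varinjlim_eK(x^{p^e})$, with $P=K(x)$.

\begin{corollary}\label{cor:spread}
Let $X$ be a Frobenius complex. Assume that $Q^t(X)_\fp$ is flat, or that $R_\fp$ is Gorenstein and $Q^t(X)_\fp$ has finite flat dimension. Then $\Ass H^t(X)$ is finite near $\fp$. If in addition $H^t(X)_\fp=0$, then $H^t(X)$ vanishes near $\fp$.
\end{corollary}

\begin{proof}
By right exactness, $Q^t(X)=\varinjlim F^e(Q^t(P))$. Proposition \ref{prop:spread} applies to this module, which contains $H^t(X)$. If $H^t(X)_\fp=0$, then no associated prime of $H^t(X)$ is contained in $\fp$. Near $\fp$ there are only finitely many of them, so we can invert an element outside $\fp$ that lies in all of them. The resulting module has no associated primes, and so it is zero.
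\end{proof}

\begin{theorem}\label{thm:CI}
Let $I$ be an ideal and $\fp$ a prime of $R$.
\begin{enumerate}[\rm(1)]
\item If $R_\fp$ is regular, then $\Ass H^t_I(R)$ is finite near $\fp$.
\item If $R_\fp$ is a complete intersection and $H^t_I(R)_\fp=0$, then $H^t_I(R)$ vanishes near $\fp$ and $\Ass H^{t+1}_I(R)$ is finite near $\fp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:spread} to the \v Cech complex on generators of $I$. In both cases $R_\fp$ is Gorenstein. In (1) every $R_\fp$-module has finite flat dimension. In (2) the hypothesis holds in degrees $t$ and $t+1$ by Corollary \ref{cor:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cd}]
The cohomological dimension of a finitely generated module with respect to an ideal depends only on the support of the module \cite[Theorem 2.2]{DNT}. Applying this at each prime, we may replace both $R$ and $M$ by $R/\operatorname{Ann}M$.

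Let $X$ be the \v Cech complex on generators of $I$, and suppose that $H^j(X)_\fp=0$ for all $j\ge t$. We have $Q^j(X)=0$ for large $j$. By \eqref{eq:Q} and descending induction, $Q^j(X)_\fp$ is flat for all $j\ge t$. By Corollary \ref{cor:spread}, each $H^j(X)$ with $j\ge t$ vanishes near $\fp$. Only finitely many of these modules are nonzero, so they vanish on a common neighbourhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:koszul}]
By definition $\mathcal M=\varinjlim F^e(M_0)$ for some map $M_0\to F(M_0)$ with $M_0$ finitely generated. Let $P$ be a resolution of $M_0$ by finitely generated free modules. Frobenius is flat on $S$, so $F^e(P)$ resolves $F^e(M_0)$. Lift the given map to $P\to F(P)$. Then $L=\varinjlim F^e(P)$ is a flat resolution of $\mathcal M$.

Put $R=S/(f)$. The complex $X=R\otimes_SL$ is a Frobenius complex over $R$, and
\[
H^t(X)=\Tor^S_{-t}(R,\mathcal M)\cong H^{t+c}(f;\mathcal M).
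\]
If this module vanishes at $\fp\in\Spec R$, then it vanishes near $\fp$, by Proposition \ref{prop:gap} over $S_\fp$ and Corollary \ref{cor:spread}.
\end{proof}

\section{Singular ambient rings}\label{sec:dom}

Recall that $S$ has FFRT if there are finitely generated modules $M_1,\dots,M_s$ such that every $F^e_*S$ is a finite direct sum of copies of the $M_j$.

\begin{example}\label{ex:dom}
The following rings of characteristic $p$ are $F$-dominated.
\begin{enumerate}[(i)]
\item A regular ring $S$. Take $T=G=S$, and use the theorems of Kunz and Lazard.
\item A ring $S$ with FFRT. Take $T=S$ and $G=M_1\oplus\dots\oplus M_s$.
\item A pure subring $S'$ of an $F$-dominated ring $S$. The same $T$ and $G$ work. Indeed, $F^e_*S'\to F^e_*S$ is pure over $S'$, and restriction of scalars preserves direct sums, filtered colimits and pure injections.
\end{enumerate}
\end{example}

In this section $S$ is $F$-dominated, with $T$ and $G$ as in the definition.

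\begin{lemma}\label{lem:uniform}
Let $E_1\to E_2\to\cdots$ be a direct system of $S$-linear functors from $S$-modules to $S$-modules, with colimit $E_\infty$. Assume that for each finite $a$ the functor $E_a$ commutes with filtered colimits and $E_a(G)$ is a finitely generated $T$-module. Fix a finite $a$.
\begin{enumerate}[\rm(1)]
\item The set $\Ass_SE_a(G)$ is finite and contains $\Ass_SE_a(N)$ for every $N\in\langle G\rangle$.
\item There is $b_0>a$ such that, for all $b\ge b_0$ and all $N\in\langle G\rangle$,
\[
\ker(E_a(N)\to E_b(N))=\ker(E_a(N)\to E_\infty(N)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The module $E_a(G)$ has a finite filtration with factors $T/\fq$, with $\fq$ prime, and $\Ass_S(T/\fq)$ consists of the contraction of $\fq$. So $\Ass_SE_a(G)$ is finite. The kernels of the maps $E_a(G)\to E_b(G)$ form an ascending chain of $T$-submodules. Choose $b_0>a$ at which it has stabilized.

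The containment in (1) and the equality in (2) now hold for $N=G$. Both are preserved by finite direct sums and by filtered colimits. A pure injection is a filtered colimit of split injections, so each $E_b$ takes it to an injection. Hence both properties also pass to pure submodules.
\end{proof}

Part (1) of the next theorem is a mild extension of \cite{TT,DQ,HNB}, and uses the same passage to $F^e_*S$ as \cite{TT,DQ}. The main point is part (3).

\begin{theorem}\label{thm:dom}
Let $f=f_1,\dots,f_c$ be a regular sequence in the $F$-dominated ring $S$. Let $R=S/(f)$ and let $I$ be an ideal of $R$. For every $t$:
\begin{enumerate}[\rm(1)]
\item $\Ass H^t_J(S)$ is finite for every ideal $J$ of $S$;
\item $\Ass H^{t+1}_I(R)\setminus\Supp H^t_I(R)$ is finite;
\item $\Supp H^t_I(R)$ is closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout, $q=p^e$ and $N_e=F^e_*S$. For any sequence $x$ we have $K(x^a)\otimes N_e=F^e_*K(x^{aq})$, compatibly with the transition maps in $a$. The functor $F^e_*$ is exact and faithful, and commutes with localization.

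(1) Let $J=(x)$. If an element of a module $M$ has prime annihilator, then it has the same annihilator in $F^e_*M$. So Lemma \ref{lem:uniform}(1) gives
\[
\Ass H^t(K(x^q))\subseteq\Ass H^t(K(x)\otimes N_e)\subseteq\Ass_SH^t(K(x)\otimes G).
\]
The last set is finite and independent of $q$. Since $H^t_J(S)=\varinjlim_qH^t(K(x^q))$, this proves (1).

From now on let $J=(x)$ be the preimage of $I$ in $S$, and put $i=t+c$. We identify primes of $R$ with primes of $S$ containing $f$. Note that
\[
H^j(K(f)\otimes\Cech(x))\cong H^{j-c}_I(R)\quad\text{for all }j.
\]
Since $(f)\subseteq J$, the cohomology of $\Cech(x)\otimes N$ is $(f)$-power torsion for every module $N$.

(2) If $H^t_I(R)_\fp=0$, then Lemma \ref{lem:rigid}(2) embeds $H^{t+1}_I(R)_\fp$ in $H^{i+1}_J(S)_\fp$. So the set in question is contained in $\Ass H^{i+1}_J(S)$, which is finite by (1).

(3) Fix $\fp\in\Spec R$ with $H^t_I(R)_\fp=0$. We show that $H^t_I(R)$ vanishes near $\fp$. Define
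\[
E^j_a(N)=H^j\bigl(K(f)\otimes\tau^{\le i}(K(x^a)\otimes N)\bigr).
\]
These functors vanish for $j>i+c$. For each $j$ they satisfy the hypotheses of Lemma \ref{lem:uniform}, and their colimit is
\[
E^j_\infty(N)=H^j\bigl(K(f)\otimes\tau^{\le i}(\Cech(x)\otimes N)\bigr).
\]
By \eqref{eq:lower}, $E^i_\infty(S)\cong H^t_I(R)$.

\smallskip
\emph{Step 1: $E^j_\infty(N_e)_\fp=0$ for all $j\ge i$ and all $e$.}
For $u,v\in S$ there is a triangle $K(u)\to K(uv)\to K(v)$. So $K(f^q)$ is an iterated extension of copies of $K(f)$ in the derived category. It follows that $H^i(K(f^q)\otimes\Cech(x))_\fp=0$. Applying $F^e_*$, we get $H^i(K(f)\otimes\Cech(x)\otimes N_e)_\fp=0$. Now apply Lemma \ref{lem:rigid}(1) to $(\Cech(x)\otimes N_e)_\fp$.

\smallskip
\emph{Step 2: a neighbourhood independent of $e$.}
By Lemma \ref{lem:uniform}(2) and Step 1, there are integers $1=a_0<a_1<\dots<a_{c+1}$, independent of $e$, such that all the maps
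\begin{equation}\label{eq:ghosts}
E^j_{a_k}(N_e)\to E^j_{a_{k+1}}(N_e)\qquad(0\le k\le c,\quad i\le j\le i+c,\quad e\ge0)
\end{equation}
vanish at $\fp$. By Lemma \ref{lem:uniform}(1), the associated primes of their images lie in one finite set. None of these associated primes is contained in $\fp$, so we can choose $g\notin\fp$ lying in all of them. All the maps \eqref{eq:ghosts} vanish after inverting $g$. For the rest of the proof all complexes are taken over $S_g$.

\smallskip
\emph{Step 3: a factorization through $\sD^{<i}$.}
Fix $q$, and put
\[
X_k=K(f^q)\otimes\tau^{\le i}K(x^{a_kq})\in\sD^{\le i+c}\qquad(0\le k\le c+1).
\]
We have $F^e_*H^j(X_k)=E^j_{a_k}(N_e)_g$. By Step 2, each map $X_k\to X_{k+1}$ is zero on $H^j$ for all $j\ge i$.

We claim that $X_0\to X_k$ factors through $\tau^{\le i+c-k}X_k\to X_k$ in the derived category of $S_g$. This is the usual ghost lemma. It is clear for $k=0$. Suppose that it holds for some $k\le c$, and put $m=i+c-k\ge i$. The composite
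\[
\tau^{\le m}X_k\to\tau^{\le m}X_{k+1}\to H^m(X_{k+1})[-m]
\]
is determined by its effect on $H^m$, so it is zero. Hence the first arrow factors through $\tau^{\le m-1}X_{k+1}$, which proves the claim. In particular $X_0\to X_{c+1}$ factors through an object of $\sD^{<i}$.

\smallskip
\emph{Step 4: from $f^q$ back to $f$.}
The complex $K(f)[c]$ consists of free modules in degrees $-c,\dots,0$, so tensoring with it preserves $\sD^{<i}$. Put $b=a_{c+1}$. By Step 3, the map
\[
K(f)[c]\otimes K(f^q)\otimes\tau^{\le i}K(x^q)\longrightarrow K(f)[c]\otimes K(f^q)\otimes\tau^{\le i}K(x^{bq})
\]
is zero on $H^i$. The elements of $f^q$ lie in $(f)$. So an invertible change of generators gives
\[
K(f)\otimes K(f^q)\cong K(f)\otimes K(0,\dots,0),
\]
with $c$ zeros. The right side has $K(f)[-c]$ as a direct summand. Thus $K(f)$ is a direct summand of $K(f)[c]\otimes K(f^q)$. It follows that $E^i_q(S)_g\to E^i_{bq}(S)_g$ is zero. This holds for every $q=p^e$, and therefore $H^t_I(R)_g=E^i_\infty(S)_g=0$.
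\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $\Sigma=\Supp H^t_I(R)$, with closure $\overline\Sigma$. By Theorems \ref{thm:CI}(2) and \ref{thm:dom}(3), every point of $\cC(R)\setminus\Sigma$ has a neighbourhood disjoint from $\Sigma$. Hence
\[
\overline\Sigma\cap\cC(R)\subseteq\Sigma .
\]
The set $\cC(R)$ is stable under generization, because a localization of a complete intersection is a complete intersection \cite{Av}.

Let $\fp\in\cC(R)$ be minimal in $\Sigma$. Choose a minimal element $\fq$ of $\overline\Sigma$ with $\fq\subseteq\fp$. Then $\fq\in\overline\Sigma\cap\cC(R)\subseteq\Sigma$, so $\fq=\fp$. Thus $\fp$ is one of the finitely many minimal elements of the closed set $\overline\Sigma$.

(2) By Theorem \ref{thm:CI} and Theorem \ref{thm:dom}(1),(2), the set $\Ass H^t_I(R)$ is finite near each point of $\cA(R)\cup(\cC(R)\setminus\Supp H^{t-1}_I(R))$. Every subset of a Noetherian space is quasi-compact, so finitely many such neighbourhoods cover this set.
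\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:headline}]
In case (a), the complement of $\cC(R)$ is finite. In case (b), if $\Sing S$ is finite then $R$ satisfies (a), and if $S$ has FFRT then $\cC(R)=\Spec R$. So $H^t_I(R)$ has finitely many minimal primes by Theorem \ref{thm:main}(1), and its support is closed. The assertion on associated primes follows from Theorem \ref{thm:main}(2), since $\cA(R)$ contains the regular locus.
\end{proof}

\section{A Gorenstein ring with nonclosed support}

We prove Theorem \ref{thm:example}.

\subsection*{A family of rational surfaces}
Let $E\subset\PP^2_k$ be a smooth cubic, and let $P_1,\dots,P_8\in E$ be distinct points. Put $B=E\setminus\{P_1,\dots,P_8\}=\Spec A$, with generic point $\eta$. Let $Y$ be the blowup of $\PP^2\times B$ along nine disjoint sections: the constant sections $P_1,\dots,P_8$ and the diagonal. Then $Y\to B$ is smooth and projective. Its fibres $Y_b$ are blowups of a plane in nine rational points, so $H^j(Y_b,\cO)=0$ for $j>0$.

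Let $D\cong E\times B$ be the strict transform of $E\times B$, and put $U=Y\setminus D$. Since $\omega_B$ is trivial, we have $\omega_Y\cong\cO_Y(-D)$. In particular $\omega_Y|_U$ is trivial. The line bundle
\[
\mathcal N_b=\cO_Y(D)|_{D_b}\cong\cO_{\PP^2}(3)|_E\otimes\cO_E(-P_1-\dots-P_8-b)
\]
has degree zero, and $b\mapsto\mathcal N_b$ is an open immersion $B\to\operatorname{Pic}^0(E)$. So $\mathcal N_\eta$ has infinite order, while $\mathcal N_b$ has finite order for infinitely many closed points $b$.

By Serre vanishing, there is an ample line bundle $\mathcal L$ on $Y$ with
\begin{equation}\label{eq:serre}
H^j(Y,\mathcal L^m)=H^j(Y,\omega_Y\otimes\mathcal L^m)=0\qquad(j>0,\ m>0).
\end{equation}
By cohomology and base change, the same holds on every fibre.

\begin{lemma}\label{lem:surface}
For every $m\ge0$, the $A$-module $H^1(U,\mathcal L^m)$ is torsion. If $b$ is a closed point and $\mathcal N_b$ has finite order, then $H^1(U,\cO_U)\otimes_AA_b\ne0$.
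\end{lemma}

\begin{proof}
On each fibre $Y_b$ there are exact sequences
\begin{equation}\label{eq:poles}
0\to\mathcal L^m((n-1)D_b)\to\mathcal L^m(nD_b)\to\mathcal L^m|_{D_b}\otimes\mathcal N_b^n\to0 .
\end{equation}
Take $b=\eta$, $m\ge0$ and $n\ge1$. The last term is a line bundle on a curve of genus one. It has positive degree or is nontrivial of degree zero, so its $H^1$ vanishes. By induction, $H^1(Y_\eta,\mathcal L^m(nD_\eta))=0$ for all $n\ge0$. Passing to the limit over $n$ gives $H^1(U_\eta,\mathcal L^m)=0$, which is the first assertion. The same sequences with $m=0$ give $H^0(U_\eta,\cO)=\operatorname{Frac}A$.

Now let $b$ be closed and let $\mathcal N_b$ have order $r$. The same induction gives $H^1(Y_b,\cO((r-1)D_b))=0$. Then \eqref{eq:poles}, with $m=0$ and $n=r$, gives $h^0(Y_b,\cO(rD_b))\ge2$. So $U_b$ carries a nonconstant regular function.

Let $u$ be a uniformizer of the local ring $A_b$. The ring $H^0(U,\cO)\otimes_AA_b$ lies between $A_b$ and $\operatorname{Frac}A$. It does not contain $1/u$, because $U_b$ is nonempty. Hence it equals $A_b$, and its restriction map to $H^0(U_b,\cO)$ is not surjective. The long exact sequence for multiplication by $u$ now shows that $H^1(U,\cO)\otimes_AA_b\ne0$.
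\end{proof}

\subsection*{A Cohen--Macaulay cone}
Put
\[
X=Y\times\PP^2,\qquad\cO_X(1)=\mathcal L\boxtimes\cO(1),\qquad S=\bigoplus_{m\ge0}H^0(X,\cO_X(m)).
\]
Then $S$ is a six-dimensional domain of finite type over $k$, and it is flat over $A$. By \eqref{eq:serre}, its fibre over $b$ is the section ring of the fourfold $X_b$.

On $Y_b$, the bundle $\mathcal L^m$ has cohomology only in degree $0$ if $m\ge0$. By Serre duality it has cohomology only in degree $2$ if $m<0$. The same is true of $\cO(m)$ on $\PP^2$. The K\"unneth formula gives $H^j(X_b,\cO(m))=0$ for $0<j<4$ and all $m$. So the fibres of $A\to S$ are Cohen--Macaulay, and hence so is $S$.

Let $W=\Spec S\setminus V(S_+)$. This is the $\mathbb G_m$-torsor $\rho\colon W\to X$ with $\rho_*\cO_W=\bigoplus_{m\in\mathbb Z}\cO_X(m)$. It is smooth, and $\omega_W\cong\rho^*\omega_X$. Its complement $V(S_+)\cong B$ has codimension five. Therefore $\Gamma(W,\cO_W)=S$, and $\Gamma(W,\omega_W)$ is the canonical module $\omega_S$, which is maximal Cohen--Macaulay.

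\subsection*{A Gorenstein double cover}
Put $\mathcal K=\omega_W^{-1}$, and let $z$ be the tautological section on the total space of $\mathcal K$. As $W$ is quasi-affine, we can choose finitely many sections $\alpha_i$ that generate $\mathcal K$, and functions $h_0=1,h_1,\dots,h_s$ that define an immersion of $W$ in affine space. Consider the sections
\[
z^2,\qquad z\alpha_i,\qquad h_l\alpha_i\alpha_j
\]
of the pullback of $\mathcal K^2$. They define an immersion of the total space in projective space, because on $\{\alpha_i\ne0\}$ their ratios with $\alpha_i^2$ include $z/\alpha_i$ and all the $h_l$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}, a general hyperplane section $W'$ is smooth and irreducible. It has an equation
\[
z^2+\alpha z+\beta=0,\qquad\alpha\in\Gamma(W,\mathcal K),\quad\beta\in\Gamma(W,\mathcal K^2).
\]
Thus $\pi\colon W'\to W$ is finite and $\pi_*\cO_{W'}\cong\cO_W\oplus\omega_W$. By adjunction, $\omega_{W'}\cong\pi^*(\omega_W\otimes\mathcal K)$ is trivial.

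Let $R=\Gamma(W',\cO_{W'})$. This is a domain, and $R\cong S\oplus\omega_S$ as an $S$-module. So $R$ is finite over $S$ and is Cohen--Macaulay of dimension six. The smooth variety $W'$ is the preimage of $W$ in $\Spec R$, and its complement has dimension one. Hence $R$ is normal and $\dim\Sing R\le1$. The canonical module of $R$ is reflexive and is trivial on $W'$, so it is free. Thus $R$ is Gorenstein.

\subsection*{The local cohomology}
Let $I\subset R$ be the extension of the homogeneous ideal of $D\times\PP^2$ in $S$. That ideal lies in $S_+$, since $D$ dominates $B$. So $\Spec R\setminus V(I)$ is the preimage of $U\times\PP^2$ in $W'$. On $U\times\PP^2$ we have $\omega_X\cong\cO_U\boxtimes\cO(-3)$. Line bundles on $\PP^2$ have no $H^1$, so the K\"unneth formula gives isomorphisms of $A$-modules
\begin{align*}
H^2_I(R)&\cong\bigoplus_{m\in\mathbb Z}H^1\bigl(U\times\PP^2,(\cO_X\oplus\omega_X)(m)\bigr)\\
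&\cong\bigoplus_{m\ge0}H^1(U,\mathcal L^m)\otimes_kH^0\bigl(\PP^2,\cO(m)\oplus\cO(m-3)\bigr).
\end{align*}
By Lemma \ref{lem:surface}, this is a torsion $A$-module whose localizations at infinitely many maximal ideals are nonzero. So every prime in $\Supp H^2_I(R)$ contracts to a maximal ideal of $A$, and infinitely many maximal ideals occur. Comparable primes in the support have the same contraction. Hence $H^2_I(R)$ has infinitely many minimal primes, and its support is not closed.

By Theorem \ref{thm:headline}, $\Sing R$ is infinite, so it has dimension exactly one. This proves Theorem \ref{thm:example}. \qed

\begin{thebibliography}{HKM}

\bibitem[AB]{AB} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem[Av]{Av} L. L. Avramov, \emph{Flat morphisms of complete intersections}, Soviet Math. Dokl. 16 (1975), 1413--1417.

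\bibitem[BM]{BM} B. Bhatt and L. Ma, \emph{Local cohomology modules with nonclosed support}, arXiv:2607.28096.

\bibitem[CL]{CL} E. Canton and M. Lewis, \emph{The Fedder action and a simplicial complex of local cohomologies}, arXiv:2011.14815.

\bibitem[DQ]{DQ} H. Dao and P. H. Quy, \emph{On the associated primes of local cohomology}, arXiv:1602.00421.

\bibitem[DNT]{DNT} K. Divaani-Aazar, R. Naghipour and M. Tousi, \emph{Cohomological dimension of certain algebraic varieties}, Proc. Amer. Math. Soc. 130 (2002), 3537--3544.

\bibitem[GZ]{GZ} M. Gintz and W. Zhang, \emph{Koszul cohomology and support of local cohomology modules of complete intersections}, arXiv:2509.22988.

\bibitem[HNB]{HNB} M. Hochster and L. N\'u\~nez-Betancourt, \emph{Support of local cohomology modules over hypersurfaces and rings with FFRT}, Math. Res. Lett. 24 (2017), 401--420.

\bibitem[HKM]{HKM} C. Huneke, D. Katz and T. Marley, \emph{On the support of local cohomology}, J. Algebra 322 (2009), 3194--3211.

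\bibitem[HS]{HS} C. Huneke and R. Y. Sharp, \emph{Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. 339 (1993), 765--779.

\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[K1]{K02} M. Katzman, \emph{An example of an infinite set of associated primes of a local cohomology module}, J. Algebra 252 (2002), 161--166.

\bibitem[K2]{K06} M. Katzman, \emph{The support of top graded local cohomology modules}, arXiv:math/0312333.

\bibitem[KZ]{KZ} M. Katzman and W. Zhang, \emph{The support of local cohomology modules}, Int. Math. Res. Not. 2018, no. 23, 7137--7155.

\bibitem[Le]{Le} M. A. Lewis, \emph{The local cohomology of a parameter ideal with respect to an arbitrary ideal}, arXiv:1907.12873.

\bibitem[Ly]{Ly} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997), 65--130.

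\bibitem[NB]{NB} L. N\'u\~nez-Betancourt, \emph{Local cohomology properties of direct summands}, J. Pure Appl. Algebra 216 (2012), 2137--2140.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[RS]{RS} C. Rotthaus and L. M. \c Sega, \emph{Some properties of graded local cohomology modules}, J. Algebra 283 (2005), 232--247.

\bibitem[TT]{TT} S. Takagi and R. Takahashi, \emph{$D$-modules over rings with finite $F$-representation type}, Math. Res. Lett. 15 (2008), 563--581.

\end{thebibliography}

\end{document}
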